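\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zt}{\widetilde{\mathbb{Z}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathrm{B}}

\begin{document}

\title{Bousfield Localization and Simply Connected Postnikov Stages}
\author{Claude}
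\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every left Bousfield localization of spaces takes a simply connected space with finitely many non-zero homotopy groups to a space of the same kind. If the homotopy groups of $X$ lie in degrees $a,\ldots,n$ with $a\geq 2$, then those of its localization lie in degrees $a,\ldots,n+1$. More generally, every localization preserves the class of finite towers of principal fibrations whose fibers are simply connected generalized Eilenberg--Mac Lane spaces. Nothing is assumed about the localization or about the groups involved. This answers Dror Farjoun's question on the localization of polyGEMs for towers with simply connected fibers. Without that hypothesis the answer is known to be negative. As an application, we show that a localization of a simply connected space with finite total homotopy is surjective on homotopy groups.
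\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A left Bousfield localization of spaces may be prescribed by an arbitrary map, and it can rarely be computed. A basic problem is therefore to find the structures that survive \emph{every} localization. White and Yau \cite{wy} showed that the structure of an algebra over any colored operad in simplicial sets survives. Their proof builds on Dror Farjoun's analysis of symmetric products \cite{farjoun}, which shows that a localization of a generalized Eilenberg--Mac Lane space (a GEM) is again a GEM. In fact, a localization of $K(A,n)$, for $A$ abelian, has homotopy only in degrees $n$ and $n+1$.

The next spaces to consider are the polyGEMs, which are assembled from finitely many GEMs by principal fibrations. They include all nilpotent Postnikov stages. Operadic methods do not reach them, because a $k$-invariant presents a space as a homotopy fiber, and localizations commute with finite products but not with fibers. Whether localizations preserve polyGEMs is a question of Dror Farjoun from the 1990s, as are the companion questions about nilpotence and simple connectivity; see \cite{farjoun}, \cite{casacuberta}, and \cite{cffs}. Positive results have required a restriction on the functor or an $H$-space structure. Dror Farjoun and Smith \cite{fs} and Dwyer and Farjoun \cite{df} treated localizations defined by suspensions. Bousfield \cite{bousfield97} determined the nullifications of nilpotent Postnikov stages, and he analyzed arbitrary localizations of fibrations of $H$-spaces. The dual question for cellularizations was settled in \cite{cffs}. In the negative direction, Ivanov and Kadantsev \cite{ik} recently found a non-nilpotent localization of a finite $p$-group. So the answer is negative already for classifying spaces of nilpotent groups.

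Our goal is to show that the answer becomes positive once fundamental groups are excluded. We prove that \emph{every localization of a polyGEM with simply connected layers is a polyGEM with simply connected layers} (Theorem \ref{thm:main}). We deduce that \emph{if $\pi_*X$ is concentrated in degrees $a,\ldots,n$ with $a\geq2$, then $\pi_*LX$ is concentrated in degrees $a,\ldots,n+1$} (Theorem \ref{thm:postnikov}). The case $a=n$ is the classical statement about $K(A,n)$. Simple connectivity of $LX$ is part of the conclusion. At the outset we do not even know that $LX$ is nilpotent.

Section \ref{sec:prelim} fixes notation and states the results that we quote. In Section \ref{sec:null} we modify a polyGEM, without changing its localization, so that its layers become null with respect to the cofiber of the localization map. Section \ref{sec:rigid} contains the main idea. The top layer of $X$ acts on $LX$. As in \cite{df}, and in the study of nilpotent groups of class two \cite{libman}, one may divide by this action. The quotient need not be local, and this has obstructed induction on the number of layers. We isolate a weaker property, rigidity, that does pass to the quotient and that suffices to extend the action of a simply connected group. In Section \ref{sec:preservation} we use it to divide $LX$ by all the layers of $X$, and we show that the final quotient is a GEM. Section \ref{sec:applications} gives the applications and shows that the statements are sharp.

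\section{Preliminaries}\label{sec:prelim}

A space is a simplicial set. Mapping spaces, fibers, cofibers, colimits, and orbit spaces are understood in the derived sense. We write $\map$ and $\map_*$ for free and pointed mapping spaces, and $\Aut$ and $\Aut_*$ for the groups of self-equivalences. A space is \emph{$b$-truncated} if its homotopy groups vanish above degree $b$, and \emph{truncated} if this holds for some $b$.

\subsection{Bousfield Localization of Spaces}

Throughout, $L$ is the left Bousfield localization of spaces at a set of maps, and $\eta\colon X\to LX$ is its unit. A space $A$ is \emph{$L$-acyclic} if $LA\simeq *$. We use the following standard facts from \cite{farjoun} and \cite{hirschhorn}.
\begin{enumerate}
\item The $L$-equivalences are closed under homotopy colimits and finite products. In particular, a map with acyclic fibers is an $L$-equivalence, and an equivariant $L$-equivalence induces an $L$-equivalence on orbits.
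\item Acyclic spaces are closed under retracts, finite products, filtered colimits, suspensions, and extensions by fibrations. The classifying space of an acyclic simplicial group is acyclic.
\item Retracts of local spaces are local. If $A$ is acyclic and $W$ is local, then $\map_*(A,W)\simeq *$.
\item If $X$ is connected, then so is $LX$.
\end{enumerate}
For a connected pointed space $C$, the localization at $C\to *$ is denoted by $P_C$, and its local spaces are called \emph{$C$-null}. A connected space $W$ is $C$-null if and only if $\map_*(C,W)\simeq *$.

The following observation is known as Zabrodsky's lemma.

\begin{lemma}\label{lem:zab}
Suppose $N\to T\to T'$ is a fibration sequence of connected spaces, and $W$ is a connected space with $\map_*(N,\Omega W)\simeq *$. Then each map $T\to W$ that is null on $N$ factors through $T'$.
\end{lemma}

\begin{proof}
A map $T\to W$ is a section of a bundle over $T'$ with fiber $\map(N,W)$. By hypothesis, the inclusion of the constant maps is an equivalence from $W$ to the component of null maps in this fiber.
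\end{proof}

\subsection{GEMs and PolyGEMs}

A \emph{GEM} is a connected space that is equivalent to a simplicial abelian group, or equivalently to a product $\prod_{j\geq1}K(A_j,j)$ with each $A_j$ abelian. A retract of a GEM is a GEM. We regard simplicial abelian groups as objects of the derived category $D(\Z)$, and we call the morphisms there \emph{linear}. Each object of $D(\Z)$ is the sum of its shifted homotopy groups.

For a connected pointed space $A$, let $h\colon A\to\Zt A$ be the inclusion into the reduced free abelian group. By the Dold--Thom theorem it is equivalent to the inclusion into the infinite symmetric product. We quote two results about it.

\begin{theorem}\label{thm:quoted}
Suppose $A$ is a connected pointed space.
\begin{enumerate}
\item If $A$ is $L$-acyclic, then so is $\Zt A$.
\item If $W$ is a connected loop space and $\map_*(A,\Omega W)\simeq *$, then
\[
h^*\colon\map_*(\Zt A,W)\longrightarrow\map_*(A,W)
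\]
is an equivalence.
\end{enumerate}
\end{theorem}

Part (1) holds because symmetric powers preserve $L$-equivalences; see \cite{farjoun} (4.A) or \cite{wy} (Section 8.2). Part (2) is a case of Bousfield's Key Lemma \cite{bousfield94} (5.3). That lemma gives the conclusion for any connected $W$ such that $\map_*(A,W)$ is homotopically discrete and $\pi_1W$ acts trivially on $[A,W]_*$. For a loop space, both conditions follow from the one stated.

\begin{definition}
Suppose $K_1,\ldots,K_r$ are connected simplicial abelian groups.
\begin{enumerate}
\item A \textbf{tower over $Z$ with layers $K_1,\ldots,K_r$} is a sequence
\[
Y_0\longrightarrow Y_1\longrightarrow\cdots\longrightarrow Y_r=Z
\]
in which $Y_{i-1}\to Y_i$ is given the structure of a principal $K_i$-fibration. Thus $Y_{i-1}$ is the fiber of a specified map $k_i\colon Y_i\to \B K_i$, and $Y_i$ is the orbit space of a $K_i$-action on $Y_{i-1}$.
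\item A space $X$ is a \textbf{polyGEM of length $r$} if it is the top space $X_0$ of such a tower over a point.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:postnikov}
If $\pi_*X$ is concentrated in degrees $a,\ldots,n$ with $a\geq2$, then the Postnikov tower makes $X$ a polyGEM whose layers are truncated and $(a-1)$-connected.
\end{example}

\subsection{Orthogonal Abelian Groups}

For abelian groups $A$ and $G$, write $A\perp G$ if $\Hom(A,G)=0=\Ext(A,G)$.

\begin{lemma}\label{lem:perp}
Suppose $A$ is an abelian group.
\begin{enumerate}
\item The class of groups $G$ with $A\perp G$ is closed under products, extensions, kernels, and cokernels. If it contains $G$, then it contains $H^j(T;G)$ for every space $T$ and every $j$.
\item If $A\perp G$, then $\widetilde H^*(K(A,j);G)=0$ for each $j\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), products and extensions are clear. The image of a map between two groups in the class is a subgroup of one and a quotient of the other, so it is in the class. The long exact sequences now handle the kernel and the cokernel. The last assertion follows because the cochain groups of $T$ are products of copies of $G$.

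For (2), the complexes $D$ with $\mathrm{RHom}(D,G)=0$ form a localizing subcategory of $D(\Z)$ containing $A$. By Neeman's classification \cite{neeman}, it contains $D$ provided that $D\otimes^{\mathbb L}k=0$ for every prime field $k$ with $A\otimes^{\mathbb L}k=0$. The latter condition says that $A$ is torsion if $k=\mathbb Q$, and uniquely $p$-divisible if $k=\mathbb F_p$. In both cases $\widetilde H_*(K(A,j);k)=0$. So we may take for $D$ the reduced chains on $K(A,j)$.
\end{proof}

\section{Nullification of PolyGEMs}\label{sec:null}

In this section $C$ is a fixed connected pointed space, and the words \emph{null} and \emph{acyclic} refer to $P_C$. We show that $P_C$ takes a polyGEM with simply connected layers to one with null layers. For Postnikov stages, nullifications were determined in \cite{bousfield97}. We give a direct argument because we need control of the layers.

\subsection{A Single Layer}

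The first lemma is a form of the known preservation of GEMs.

\begin{lemma}\label{lem:linear}
Suppose $M$ is a connected simplicial abelian group. Then there is a linear map $M\to M'$ such that $M'$ is connected and null, and the fiber is connected and acyclic. Moreover:
\begin{enumerate}
\item If $K(\pi_jM,j)$ is acyclic for all $j<a$, then $M'$ is $(a-1)$-connected.
\item If $M$ is $b$-truncated, then $M'$ is $(b+1)$-truncated.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M_0=M$. Let $M_{\alpha+1}$ be the cofiber of the linear map $T_\alpha\to M_\alpha$, where $T_\alpha$ has one summand $\Zt\Sigma^jC$ for each element of $[\Sigma^jC,M_\alpha]_*$ and each $j\geq0$. Take colimits at limit ordinals. At a sufficiently large regular cardinal we reach a null object $M'$.

Each $T_\alpha$ is connected, and it is acyclic by Theorem \ref{thm:quoted}(1). The fibers $N_\alpha$ of $M\to M_\alpha$ fit into fibration sequences $N_\alpha\to N_{\alpha+1}\to T_\alpha$. By transfinite induction they are connected and acyclic. In particular, $M\to M'$ is a $P_C$-equivalence.

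The factor $K(\pi_jM',j)$ of $M'$ is null. So $\pi_jM'=0$ as soon as the composite $M\to K(\pi_jM',j)$ is null-homotopic. In case (1), $M$ is the product of an acyclic space and an $(a-1)$-connected space. The composite factors through the second factor, so it is null-homotopic for $j<a$. In case (2), the composite is zero in $D(\Z)$ for $j\geq b+2$.
\end{proof}

\begin{lemma}\label{lem:kappa}
Suppose $N$ and $K$ are connected simplicial abelian groups, with $N$ acyclic and $K$ null. Then each pointed map $\kappa\colon N\to\B K$ is homotopic to a linear map.
\end{lemma}

\begin{proof}
Let $\epsilon\colon\Zt N\to N$ and $\tilde\kappa\colon\Zt N\to\B K$ be the linear extensions of $\id_N$ and $\kappa$. The maps $\tilde\kappa$ and $\kappa\epsilon$ agree on $N$, so they are homotopic by Theorem \ref{thm:quoted}(2). Choose a linear map $s\colon N\to\Zt N$ that induces $h_*$ on homotopy groups. Then $\epsilon s$ is an isomorphism in $D(\Z)$, and we may adjust $s$ so that $\epsilon s=\id$. Now $\kappa\simeq\kappa\epsilon s\simeq\tilde\kappa s$.
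\end{proof}

\subsection{Towers}

\begin{definition}
A map of connected spaces is \textbf{elementary} if its fiber is an acyclic GEM.
\end{definition}

Elementary maps are $P_C$-equivalences. The next lemma pushes a principal fibration forward along such a map.

\begin{lemma}\label{lem:push}
Suppose $a\geq2$, $T\to T'$ is elementary, and $E\to T$ is a principal fibration whose fiber $K$ is an $(a-1)$-connected null simplicial abelian group. Then there exist
\begin{itemize}
\item a principal fibration $E'\to T'$ whose fiber $K'$ is an $(a-1)$-connected null simplicial abelian group, and
\item an elementary map $E\to E'$ over $T\to T'$.
\end{itemize}
If $K$ and the fiber of $T\to T'$ are truncated, then so are $K'$ and the fiber of $E\to E'$.
\end{lemma}

\begin{proof}
Let $N$ be the fiber of $T\to T'$. By Lemma \ref{lem:kappa}, we may assume that the restriction $\kappa\colon N\to\B K$ of the classifying map is linear. Let $\Phi$ be its fiber, so that there is a triangle
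\[
K\longrightarrow\Phi\longrightarrow N\longrightarrow\B K
\]
in $D(\Z)$. As a space, $\Phi$ is the fiber of $E\to T'$. Let $\Phi\to K'$ be the map given by Lemma \ref{lem:linear}. For $j<a$ we have $\pi_j\Phi\cong\pi_jN$, and $K(\pi_jN,j)$ is acyclic because it is a retract of $N$. Hence $K'$ is $(a-1)$-connected.

The triangle provides a null-homotopy of the restriction to $N$ of the composite
\[
T\longrightarrow\B K\longrightarrow\B\Phi\longrightarrow\B K'.
\]
By Lemma \ref{lem:zab}, this composite factors through a map $T'\to\B K'$. Let $E'$ be the fiber of that map. We obtain a map $E\to E'$ over $T\to T'$.

The induced map $\Phi\to K'$ of fibers over the base point of $T'$ is determined by a null-homotopy of $N\to\B K'$. The space of such null-homotopies is equivalent to $\map(N,K')\simeq K'$, which is connected. So the induced map is homotopic to the one determined by the triangle, which is the map of Lemma \ref{lem:linear}. Its fiber is an acyclic GEM, and this is also the fiber of $E\to E'$. The last assertion follows from Lemma \ref{lem:linear}(2).
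\end{proof}

\begin{proposition}\label{prop:null}
Suppose $a\geq2$ and $X$ is a polyGEM of length $r$ with $(a-1)$-connected layers. Then $P_CX$ is a polyGEM of length $r$ whose layers are $(a-1)$-connected and null. These layers may be taken to be truncated if those of $X$ are.
\end{proposition}

\begin{proof}
We show by induction on $r$ that there is a finite composite of elementary maps from $X$ to a polyGEM $X'$ of the required kind. In the truncated case the fibers of these maps will be truncated as well. Since $X'$ is null, this gives $X'\simeq P_CX$.

The case $r=0$ is trivial. For $r\geq1$, the induction hypothesis provides elementary maps
\[
X_1=T_0\longrightarrow T_1\longrightarrow\cdots\longrightarrow T_s=X_1'.
\]
Apply Lemma \ref{lem:linear} to the top layer to get $K_1\to K$. Let $E_0\to T_0$ be the principal fibration classified by $X_1\to\B K_1\to\B K$. The map $X\to E_0$ has the same fiber as $K_1\to K$, so it is elementary. Now apply Lemma \ref{lem:push} successively to obtain elementary maps $E_0\to\cdots\to E_s$, and put $X'=E_s$.
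\end{proof}

\section{Rigid Maps}\label{sec:rigid}

No localization appears in this section. We study how the automorphisms of a map behave under passage to orbits.

\subsection{Extending an Action}

For a map $u\colon S\to T$, let $\Aut(u)$ be its group of self-equivalences as an arrow. Let $\Aut_S(T)$ be the fiber of $\Aut(u)\to\Aut(S)$. This is the group of self-equivalences of $T$ under $S$.

\begin{definition}
The map $u$ is \textbf{rigid} if $\Aut_S(T)$ is homotopically discrete.
\end{definition}

\begin{example}\label{ex:rigid}
If $u^*\colon\map(T,T)\to\map(S,T)$ is an equivalence, then $\Aut_S(T)$ is contractible. This applies to every $L$-equivalence with local target.
\end{example}

\begin{proposition}\label{prop:rigid}
Suppose:
\begin{itemize}
\item $u\colon S\to T$ is a rigid map of connected spaces.
\item $K$ is a simply connected simplicial abelian group acting on $S$.
\item $H^j(T,S;\pi_mK)=0$ whenever $j\leq m$.
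\end{itemize}
Then the action extends to an action on the arrow $u$. The induced map $\bar u\colon\bar S\to\bar T$ of orbit spaces has the following properties.
\begin{enumerate}
\item If $G$ is an abelian group and $H^j(T,S;G)=0$ for all $j\leq m$, then $H^j(\bar T,\bar S;G)=0$ for all $j\leq m$.
\item The group of $K$-equivariant self-equivalences of $T$ under $S$ maps by an equivalence to $\Aut_S(T)$.
\item The map $\bar u$ is rigid.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\Aut(u)\to\Aut(S)$ has a discrete fiber, it induces an isomorphism on $\pi_j$ for $j\geq2$. So $\B\Aut(u)\to\B\Aut(S)$ induces an equivalence of $2$-connected covers. The action is a pointed map $\B K\to\B\Aut(S)$, and $\B K$ is $2$-connected. Therefore it lifts to $\B\Aut(u)$.

Part (1) follows from the Serre spectral sequence of the pair $(\bar T,\bar S)$ over $\B K$, whose fiber is the pair $(T,S)$.

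The group in (2) is the space of sections of a bundle over $\B K$ with fiber $\Aut_S(T)$. The fiber is discrete and the base is simply connected, so evaluation at the base point is an equivalence.

For (3), let $\mathcal E$ be the space of maps $\bar T\to\B K$ that extend the classifying map of $S\to\bar S$. It contains the classifying map $k$ of $T\to\bar T$. Since $\B K$ is a group, $\mathcal E$ is equivalent to the group $\map_*(\bar T/\bar S,\B K)$. The loop space of the latter is $\map_*(\bar T/\bar S,K)$, which is contractible by (1) and the third hypothesis. So $\mathcal E$ is discrete.

The group $\Aut_{\bar S}(\bar T)$ acts on $\mathcal E$, and therefore the homotopy stabilizer of $k$ is a union of components of this group. The stabilizer consists of the self-equivalences of $\bar T$ under $\bar S$ and over $\B K$. It is thus the group in (2), which is discrete. Hence the identity component of $\Aut_{\bar S}(\bar T)$ is contractible.
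\end{proof}

\begin{remark}
Simple connectivity of $K$ is essential in the first paragraph of the proof. For a group that is only connected, the obstruction to extending the action is a homomorphism $\pi_1K\to\pi_0\Aut_S(T)$.
\end{remark}

\subsection{Inner Automorphisms}

Suppose $Z$ is a connected pointed space. The evaluation fibration
\begin{equation}\label{eq:ev}
\Aut_*(Z)\longrightarrow\Aut(Z)\longrightarrow Z
\end{equation}
has a connecting map $\pi_1Z\to\pi_0\Aut_*(Z)$, which we write as $g\mapsto c_g$. The map $c_g$ is freely homotopic to the identity through a homotopy that moves the base point along $g$.

Given a tower $Y_\bullet$ over $Z$, the fibers $X_i$ of the maps $Y_i\to Z$ form a tower over a point with the same layers. We call it the \emph{fiber tower}.

\begin{proposition}\label{prop:inner}
Suppose $Y_\bullet$ is a tower over a connected pointed space $Z$, with layers $K_1,\ldots,K_r$. Suppose $H_1(Z)\perp\pi_mK_i$ for all $i$ and $m$. Then each $c_g$ lifts to an automorphism of the tower $Y_\bullet$ that restricts to the identity on the fiber tower.
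\end{proposition}

\begin{proof}
Let $\U_i$ be the group of automorphisms of the tower $X_i\to\cdots\to X_r=*$, including its principal structures. Spaces over $Z$ are the same as families of spaces indexed by $Z$. So a tower over $Z$, with its fiber tower identified with $X_\bullet$, is the same as a pointed map $t\colon Z\to\B\U_0$. The desired lift is a pointed homotopy $tc_g\simeq t$. The pointed homotopy classes of $tc_g$ and $t$ differ by the action of $t_*(g)\in\pi_1\B\U_0=\pi_0\U_0$. So it suffices to show that each homomorphism $\pi_1Z\to\pi_0\U_0$ is trivial.

Let $\N$ be the class of abelian groups $G$ with $H_1(Z)\perp G$. By Lemma \ref{lem:perp}(1), it contains the groups
\[
\pi_j\map(X_i,K_i)\cong\prod_mH^{m-j}(X_i;\pi_mK_i)\qquad(j\geq0).
\]
The group $\U_{i-1}$ is the homotopy stabilizer of $k_i\in\map(X_i,\B K_i)$ under $\U_i$. This gives an exact sequence of groups
\[
\cdots\to\pi_{j+1}\U_i\to\pi_j\map(X_i,K_i)\to\pi_j\U_{i-1}\to\pi_j\U_i\to\cdots
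\]
ending with $\pi_0\U_{i-1}\to\pi_0\U_i$. Since $\U_r\simeq *$, downward induction and Lemma \ref{lem:perp}(1) show that $\pi_j\U_i\in\N$ for all $i$ and all $j\geq1$. It follows that the kernel of $\pi_0\U_{i-1}\to\pi_0\U_i$ lies in $\N$. There is no non-trivial homomorphism from $\pi_1Z$ to a group in $\N$. By another downward induction, there is none to $\pi_0\U_i$ for any $i$.
\end{proof}

\section{Preservation of PolyGEMs Under Bousfield Localization}\label{sec:preservation}

We now combine the results of the two preceding sections.

\subsection{The Preservation Theorem}

\begin{theorem}\label{thm:main}
Suppose $L$ is a left Bousfield localization of spaces, $a\geq2$, and $X$ is a polyGEM of length $r$ with $(a-1)$-connected layers. Then $LX$ is a polyGEM of length $r+1$ with $(a-1)$-connected layers. Moreover:
\begin{enumerate}
\item If $C$ is the cofiber of $\eta\colon X\to LX$, then there is a fibration sequence
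\[
P_CX\longrightarrow LX\longrightarrow Z
\]
in which $Z$ is an $(a-1)$-connected $L$-acyclic GEM.
\item If the layers of $X$ are truncated, then $LX$ is truncated.
\end{enumerate}
\end{theorem}

For the rest of this section, put $Y=LX$ and $X'=P_CX$. By Proposition \ref{prop:null} there is a tower
\[
X'=X'_0\longrightarrow X'_1\longrightarrow\cdots\longrightarrow X'_r=*
\]
whose layers, which we now denote by $K_1,\ldots,K_r$, are $(a-1)$-connected and $C$-null. The proof of the theorem rests on two lemmas. The first constructs $Z$, and the second identifies it.

\subsection{Dividing by the Layers}

\begin{lemma}\label{lem:divide}
There is a tower $Y=Y_0\to\cdots\to Y_r=Z$, with layers $K_1,\ldots,K_r$ and fiber tower $X'_\bullet$, such that the following statements hold.
\begin{enumerate}
\item $Z$ is connected and $L$-acyclic.
\item $\widetilde H^j(Z;\pi_mK_i)=0$ for all $i$ and all $j\leq m$.
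\item $\Aut_*(Z)$ is homotopically discrete.
\item If $\phi\in\Aut_*(Z)$ lifts to an automorphism of $Y_\bullet$ that restricts to the identity on $X'_\bullet$, then $\phi$ is homotopic to the identity as a pointed map.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $C$ is connected and $L$-acyclic. So $Y$ is $C$-null, and every $P_C$-equivalence is an $L$-equivalence. It follows that $\eta$ factors through an $L$-equivalence $u_0\colon X'\to Y$. The induced map $C=Y/X\to Y/X'$ is a $P_C$-equivalence, so $Y/X'$ is $P_C$-acyclic. Each $K(\pi_mK_i,m)$ is a retract of $K_i$ and hence is $C$-null. Therefore
\begin{equation}\label{eq:vanish}
H^j(Y,X';\pi_mK_i)=0\qquad\text{for all $i$ and all $j\leq m$.}
\end{equation}
By Example \ref{ex:rigid}, the group $\Aut_{X'}(Y)$ is contractible.

Suppose inductively that $u_{i-1}\colon X'_{i-1}\to Y_{i-1}$ is a rigid $L$-equivalence of connected spaces that satisfies the analogue of \eqref{eq:vanish} for every layer. By Proposition \ref{prop:rigid}, the action of $K_i$ on $X'_{i-1}$ extends to $Y_{i-1}$. Let $Y_i$ be the orbit space, and let $u_i\colon X'_i\to Y_i$ be the induced map. Then $u_i$ is an $L$-equivalence. By the same proposition, it is rigid and satisfies the analogue of \eqref{eq:vanish}. By construction, the principal fibration $X'_{i-1}\to X'_i$ is the pullback of $Y_{i-1}\to Y_i$ along $u_i$.

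After $r$ steps we reach $u_r\colon *\to Z$. So the fiber tower is $X'_\bullet$, and (1), (2), and (3) hold.

A lift as in (4) gives elements $\phi_i\in\Aut_{X'_i}(Y_i)$ with $\phi_r=\phi$, where $\phi_{i-1}$ is $K_i$-equivariant and induces $\phi_i$. The class of $\phi_0$ is trivial because $\Aut_{X'}(Y)$ is contractible. If the class of $\phi_{i-1}$ is trivial, then it is trivial equivariantly by Proposition \ref{prop:rigid}(2). So the class of $\phi_i$ is trivial, and (4) follows by induction.
\end{proof}

\begin{lemma}\label{lem:gem}
The space $Z$ is a GEM.
\end{lemma}

\begin{proof}
The groups $\pi_mK_i$ vanish unless $m\geq2$. So Lemma \ref{lem:divide}(2) and the universal coefficient theorem give $H_1(Z)\perp\pi_mK_i$ for all $i$ and $m$. By Proposition \ref{prop:inner} and Lemma \ref{lem:divide}(4), every $c_g$ is trivial in $\pi_0\Aut_*(Z)$. Thus the fibration \eqref{eq:ev} has a discrete fiber and a trivial connecting map. It follows that the identity component of $\Aut(Z)$ maps to $Z$ by an equivalence. In particular, $Z$ is a connected loop space.

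We have $\map_*(Z,Y)\simeq *$ because $Z$ is $L$-acyclic and $Y$ is local. By Lemma \ref{lem:divide}(2) we have $\map_*(Z,K_i)\simeq *$ for each $i$, so $\map_*(Z,X')\simeq *$ as well. Since $\Omega Z$ is the fiber of $X'\to Y$, we conclude that
\[
\map_*(Z,\Omega Z)\simeq *.
\]
By Theorem \ref{thm:quoted}(2), the identity of $Z$ extends over $\Zt Z$. So $Z$ is a retract of a GEM.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:gem} we may write $Z\simeq\prod_{j\geq1}K(A_j,j)$. Each factor is $L$-acyclic. We claim that $A_j=0$ whenever
\begin{equation}\label{eq:lift}
[K(A_j,j),\B K_i]_*=0\qquad\text{for all $i$.}
\end{equation}
Indeed, under this condition the inclusion $K(A_j,j)\to Z$ lifts through the tower, one stage at a time, to a map into $Y$. The lift is null-homotopic because $Y$ is local. So the inclusion is null-homotopic, and $A_j=0$.

Suppose $j<a$. If $\pi_mK_i\neq0$, then $j+1\leq m$. By Lemma \ref{lem:divide}(2), the retract $K(A_j,j)$ of $Z$ has no cohomology with coefficients in $\pi_mK_i$ in degrees $j$ and $j+1$. Hence $A_j\perp\pi_mK_i$, and \eqref{eq:lift} follows from Lemma \ref{lem:perp}(2). So $Z$ is $(a-1)$-connected. This proves (1), and the tower $Y_0\to\cdots\to Y_r\to *$ proves the first assertion.

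If the layers of $X$ are truncated, then by Proposition \ref{prop:null} we may assume that all the $K_i$ are $b$-truncated for some $b$. Then \eqref{eq:lift} holds for $j\geq b+2$. So $Z$ is truncated, and hence so is $Y$.
\end{proof}

\section{Applications}\label{sec:applications}

In this section we specialize to spaces with finitely many non-zero homotopy groups, where the conclusion of Theorem \ref{thm:main} can be sharpened.

\subsection{Postnikov Stages}

\begin{theorem}\label{thm:postnikov}
Suppose $L$ is a left Bousfield localization of spaces, $2\leq a\leq n$, and $X$ is a connected space with $\pi_jX=0$ unless $a\leq j\leq n$. Then $\pi_jLX=0$ unless $a\leq j\leq n+1$.
\end{theorem}

The upper bound comes from the following lemma.

\begin{lemma}\label{lem:top}
Suppose $X$ and $Y=LX$ are simply connected, and $Y$ is $d$-truncated with $d\geq 2$. Put $G=\pi_dY$, and let $F$ be the fiber of $\eta\colon X\to Y$. Then $\pi_jF\perp G$ for $1\leq j\leq d-2$, and $\Hom(\pi_{d-1}F,G)=0$.
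\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:topvanish}
H^j(Y,X;G)=0\qquad\text{for $j\leq d$.}
\end{equation}
Let $C$ be the cofiber of $\eta$, and put $A=H_j(C)$ for some $j\geq1$. Then $K(A,j)$ is a retract of $\Zt C$, so it is $L$-acyclic by Theorem \ref{thm:quoted}(1). Taking classifying spaces shows that $K(A,m)$ is $L$-acyclic for all $m\geq j$.

The fiber of $K(G,d)\to Y$ is $(d-2)$-truncated. So, for $m\in\{d-1,d\}$, a pointed map $K(A,m)\to K(G,d)$ is null-homotopic if its composite into $Y$ is. Since $Y$ is local, this gives $\Hom(A,G)=0$ if $j\leq d$, and $\Ext(A,G)=0$ if $j\leq d-1$. The universal coefficient theorem now yields \eqref{eq:topvanish}.

The space $F$ is connected, and $\pi_1F$ is abelian because it is a quotient of $\pi_2Y$. Suppose $1\leq j\leq d-1$ and $\pi_iF\perp G$ for all $1\leq i<j$. Take the Moore--Postnikov factorization $X\to W\to Y$ in which the fiber of $W\to Y$ is the $(j-1)$-st Postnikov section of $F$. That fiber has no reduced cohomology with coefficients in $G$, by Lemma \ref{lem:perp}(2). So $H^*(W,X;G)\cong H^*(Y,X;G)$.

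The pair $(W,X)$ is $j$-connected, and $H_{j+1}(W,X)\cong\pi_jF$ by the Hurewicz theorem. Hence
\[
\Hom(\pi_jF,G)\cong H^{j+1}(Y,X;G)
\qquad\text{and}\qquad
\Ext(\pi_jF,G)\subseteq H^{j+2}(Y,X;G).
\]
The lemma follows from \eqref{eq:topvanish} by induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:postnikov}]
By Example \ref{ex:postnikov} and Theorem \ref{thm:main}, the space $LX$ is $(a-1)$-connected and truncated. Suppose its top non-zero homotopy group $G$ lies in degree $d\geq n+2$. Then $\pi_{d-1}F\cong G$, so Lemma \ref{lem:top} gives $\Hom(G,G)=0$. This is a contradiction.
\end{proof}

\begin{example}
The bound $n+1$ is attained. For $n\geq2$, the localization of $K(\Z/p^\infty,n)$ at mod $p$ homology is $K(\Z_p,n+1)$.
\end{example}

\begin{example}\label{ex:ik}
Theorem \ref{thm:main} fails for $a=1$. Ivanov and Kadantsev \cite{ik} construct a homomorphism $P\to H$, from a finite $p$-group to an infinite non-nilpotent group, that induces a bijection $\Hom(H,H)\cong\Hom(P,H)$. The map $\B P\to\B H$ is then the localization of $\B P$ with respect to this map. Its source is a polyGEM, and its target is not nilpotent.
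\end{example}

\subsection{Spaces with Finite Homotopy}

In contrast with Example \ref{ex:ik}, the simply connected analogues of finite $p$-groups have very restricted localizations.

\begin{theorem}\label{thm:finite}
Suppose $X$ is a simply connected truncated space whose homotopy groups are annihilated by a power of a prime $p$, and suppose $LX$ is not contractible. Then there is an integer $d\geq2$ such that $LX$ is $d$-truncated and $\pi_jX\to\pi_jLX$ is bijective for $j<d$ and surjective for $j=d$.
\end{theorem}

\begin{corollary}
If $X$ is simply connected and $\bigoplus_j\pi_jX$ is finite, then $\pi_*X\to\pi_*LX$ is surjective for every $L$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:postnikov}, $Y=LX$ is simply connected and has a top non-zero homotopy group $G=\pi_dY$. Let $F$ be the fiber of $\eta$, and let $e$ be a power of $p$ that annihilates $\pi_*X$. Consider the exact sequence
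\[
\pi_dX\longrightarrow G\xrightarrow{\ \partial\ }\pi_{d-1}F\longrightarrow\pi_{d-1}X.
\]
For $x\in\pi_{d-1}F$, choose $y\in G$ with $\partial y=ex$. Then $x\mapsto ey$ is a well-defined homomorphism $\pi_{d-1}F\to G$, and its composite with $\partial$ is multiplication by $e^2$ on $G$. This homomorphism is zero by Lemma \ref{lem:top}, so $e^2G=0$.

Thus $G$ and $\pi_{d-1}F$ are $p$-groups of bounded exponent, and so they are sums of cyclic groups. Since $G\neq0$, Lemma \ref{lem:top} shows that $\pi_{d-1}F=0$ and that $\pi_jF$ is uniquely $p$-divisible for $j\leq d-2$. Therefore $\pi_dX\to G$ is onto, and for $2\leq j<d$ there are split exact sequences
\[
0\longrightarrow\pi_jX\longrightarrow\pi_jY\longrightarrow\pi_{j-1}F\longrightarrow0.
\]
It follows that $Y\simeq Y^\wedge_p\times Y[1/p]$. The retract $Y[1/p]$ is local, and the map $X\to Y[1/p]$ is null-homotopic. So the projection $Y\to Y[1/p]$ is null-homotopic, and $Y[1/p]\simeq *$. Hence $\pi_jF=0$ for all $j\leq d-1$, which proves the theorem.

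The corollary follows because $X$ is the finite product of its $p$-primary parts and $L$ commutes with finite products.
\end{proof}

\subsection{Further Applications}

The results above apply to any map $\eta\colon X\to Y$ for which $\eta^*\colon\map(Y,Y)\to\map(X,Y)$ is an equivalence, since such a map is the localization of $X$ with respect to $\eta$ itself. They therefore cover localizations at proper classes of maps whenever these exist, with no set-theoretic hypothesis.

They also combine with the preservation theorem of White and Yau \cite{wy}. Suppose an algebra over a colored operad in simplicial sets is, in each color, a simply connected Postnikov stage. Then its localization is equivalent to an algebra over the same operad with the same property, and Theorem \ref{thm:postnikov} bounds its homotopy in each color.

Our method does not decide whether a localization of a nilpotent Postnikov stage with non-trivial fundamental group must be truncated. Proposition \ref{prop:rigid} does not apply to the layers in degree one, and Example \ref{ex:ik} shows that these layers behave differently.

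\end{document}
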